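\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\we}{\wedge}
\newcommand{\ve}{\vee}
\newcommand{\bwe}{\bigwedge}
\newcommand{\bve}{\bigvee}
\newcommand{\da}{{\downarrow}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\So}{\mathsf{S}_{\op}}
\newcommand{\Se}{\mathsf{S}_{\mathcal{E}}}
\newcommand{\Sd}{\mathsf{S}_{D}}
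\newcommand{\fse}{\mathsf{Filt}_{\mathcal{SE}}}
\newcommand{\fso}{\mathsf{Filt}_{\mathcal{SO}}}
\newcommand{\fit}{\mathit{fit}}

\title{Free lattices of saturated sets: a dichotomy for canonical extensions of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturated sets of a space form both a frame and a coframe, while a Raney extension need only be a coframe. We ask when a frame $L$ has a free extension satisfying both infinite distributive laws. Call $L$ \emph{chain-scattered} if each of its nontrivial quotients has a nontrivial totally ordered interval. We prove a dichotomy for all frames. If $L$ is chain-scattered, the free extension exists, and it is the lattice of saturated sets of $\pt(L)$. Otherwise $L$ generates a lattice which satisfies both laws and is not completely distributive, and for some complete Boolean algebra $B$ the coproduct $L\oplus B$ generates arbitrarily large complete Boolean algebras. For locally compact frames, and for first countable sober spaces, $B$ is not needed. Thus the free extension of a locally compact frame either is its canonical extension or does not exist. The first case occurs exactly when all sublocales are spatial, and exactly when the free Raney extension is a frame. This extends Day's theorem on free complete extensions from Boolean algebras to distributive lattices. We also give a Raney extension which comes from no McKinsey--Tarski algebra, and answer two questions of Suarez on exact sublocales.
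\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about how much of the lattice $\U(X)$ of saturated sets of a space can be obtained without points. The canonical extension of a distributive lattice (\cite{GJ}) and that of a locally compact frame (\cite{Jakl}) are pointfree descriptions of such a lattice. For arbitrary frames, Suarez \cite{Suarez} introduced \emph{Raney extensions}, and showed that the coframe $\So(L)$ of fitted sublocales is the free one over $L$. Raney extensions keep only one of the two infinite distributive laws of $\U(X)$, and even the smallest one over a frame may fail the other (\cite{Arrieta}). Asking for complete distributivity would exclude all non-spatial frames. The natural intermediate requirement is that the extension be \emph{bidistributive}, meaning both a frame and a coframe. Every frame embeds in a bidistributive lattice. We ask when there is a universal such embedding, and what it is.

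The closest earlier result is due to Day \cite{Day}: a Boolean algebra has a free complete extension if and only if it is superatomic. The obstruction is the theorem of Gaifman \cite{Gaifman} and Hales \cite{Hales} that countably generated complete Boolean algebras can be arbitrarily large; see \cite{GN} for non-existence results on complete distributive lattices. Chen \cite{Chen} studies the free bidistributive extension of a frame as a possibly proper class, whose elements are called positive $\infty$-Borel sets. In those terms, we are asking when this class is a set. For Boolean reflections of frames, see \cite{Simmons} and \cite{Plewe}.

\medskip

In Section \ref{S3} we introduce \emph{chain-scattered} frames, those in which every nontrivial quotient has a nontrivial totally ordered interval. The condition is a frame analogue of having width or breadth, in the sense of Ziegler \cite{Ziegler} and Prest \cite{Prest} for modular lattices. We show that the free bidistributive extension of such a frame is $\U(\pt(L))$. So in this case the two infinite distributive laws force complete distributivity. We also show that a free extension still exists after the change of base $L\mapsto L\oplus B$, for every complete Boolean algebra $B$.

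\medskip

In Section \ref{S4} we prove that each of these properties characterizes chain-scattered frames. This is our main result, Theorem \ref{t:main}, and it has no hypothesis on the frame. In particular, a universal bidistributive extension survives all Boolean changes of base only when the frame is spatial and the extension is the point-set one. The alternative between chains and antichains behind the proof is modelled on the theorem of Harrington, Marker and Shelah on Borel orders (\cite{HMS}), and Proposition \ref{p:stablewild} adapts the fusion argument of Mycielski \cite{Mycielski}. Neither result is used.

\medskip

In Section \ref{S5} we remove the change of base for locally compact frames (Theorem \ref{t:lc}) and for first countable sober spaces (Theorem \ref{t:fc}). For a locally compact frame, the free extension exists if and only if it is the canonical extension, if and only if all sublocales are spatial, if and only if $\So(L)$ is a frame. We deduce Day's theorem for distributive lattices, and that weak scatteredness of spectral spaces is invariant under Hochster duality. The change of base cannot be removed in general (Example \ref{e:seq}), and we do not characterize the arbitrary frames which have a free extension without it.

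\medskip

In Section \ref{S6} we settle two further matters on Raney extensions. The comparisons with McKinsey--Tarski algebras in \cite{BRSW} and with strictly zero-dimensional biframes in \cite{SuarezZ} apply to the \emph{proper} Raney extensions, those satisfying a restricted frame law. We show that this law is not automatic. We then characterize the frames in which all sublocales are exact, and those in which all D-sublocales are. These are the two questions left open at the end of \cite{Suarez}.

\section{Background}

We work in ZFC. Our general reference for frames is \cite{PP}.

\subsection{Sublocales and Raney extensions}

We write $\Ss(L)$ for the coframe of sublocales of a frame $L$, and $\nu_S:L\to S$ for the surjection onto a sublocale. The open, closed and Boolean sublocales determined by $a\in L$ are $\op(a)$, $\cl(a)$ and $\bl(a)$; the last is the Booleanization of $\cl(a)$. A sublocale is \emph{locally closed} if it has the form $\cl(a)\cap\op(b)$, and \emph{fitted} if it is an intersection of open ones. The least fitted sublocale containing $S$ is $\fit(S)$.

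A frame is \emph{totally spatial} if all its sublocales are spatial. Every sublocale is a join of Boolean ones, so this holds if and only if no nontrivial Boolean sublocale is atomless (see \cite{NR}). We order the points of a space by specialization, so that $\U(X)$ is the lattice of upsets and $\da x$ is the closure of $x$. The spatialization map is $\varphi:L\to\U(\pt(L))$.

A \emph{Raney extension} is a pair $(L,C)$ in which $L$ is a meet-generating subframe of the coframe $C$, and the inclusion preserves strongly exact meets. It is \emph{proper} if $c\we\bve_i a_i=\bve_i(c\we a_i)$ for all $c\in C$ and $a_i\in L$. For a sublocale $S$ put $\ker(S)=\{a\in L:S\se\op(a)\}=\nu_S^{-1}(1)$. Let $\fse(L)$ and $\fso(L)$ be the sets of strongly exact and of Scott-open filters, and let $\mathcal{I}(-)$ denote closure under intersections.

\begin{theorem}\label{t:known}
Let $L$ be a frame.
\begin{enumerate}
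\item (\cite{MPS}) The strongly exact filters are the filters $\ker(S)$, and $\ker:\So(L)\cong\fse(L)^{op}$.
\item (\cite{JS}) Intersections of Scott-open filters, in particular of completely prime ones, are strongly exact.
\item (\cite{Suarez}) The free Raney extension over $L$ is $(L,\fse(L)^{op})$.
\item (\cite{Jakl}) If $L$ is locally compact, its canonical extension $\mathcal{I}(\fso(L))^{op}$ is isomorphic, over $L$, to $\U(\pt(L))$.
\item (\cite{BRSW}, Section 3) Up to isomorphism, the proper Raney extensions are the pairs $(L,C)$ where $L$ is a subframe of a complete Boolean algebra $B$, and $C$ is the set of meets in $B$ of subsets of $L$.
\end{enumerate}
\end{theorem}

A pair $(B,L)$ as in the last item is a \emph{McKinsey--Tarski algebra}.

\subsection{Bidistributive lattices}

Complete homomorphisms and complete sublattices refer to all joins and all meets, including the empty ones. Complete homomorphic images of completely distributive lattices are completely distributive. By a theorem of Tarski, a completely distributive complete Boolean algebra is atomic. Frame maps between complete Boolean algebras are complete.

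\begin{theorem}[\cite{Funayama}, see also \cite{BGJ}]\label{t:funayama}
Every frame $L$ is a subframe of a complete Boolean algebra $\Fu(L)$ in which the elements $v\we\neg u$, for $u,v\in L$, are join-dense. If $L$ is bidistributive, it is a complete sublattice of $\Fu(L)$.
\end{theorem}

We say that a frame $L$ \emph{generates} a bidistributive lattice $A$ if there is a frame map $L\to A$ whose image lies in no proper complete sublattice. A \emph{free bidistributive extension} of $L$ is a frame map $\eta:L\to A$, with $A$ bidistributive, such that every frame map from $L$ to a bidistributive lattice factors through $\eta$ by a unique complete homomorphism. By Theorem \ref{t:funayama}, $\eta$ is injective.

\begin{lemma}\label{l:bounded}
A frame has a free bidistributive extension if and only if there is a bound on the cardinalities of the bidistributive lattices it generates.
\end{lemma}
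\begin{proof}
A free extension maps onto each of these lattices. Conversely, if there is a bound, choose a set of generating maps $h_i:L\to A_i$ representing all of them up to isomorphism. The complete sublattice of $\prod_iA_i$ generated by the image of $(h_i)_i$ has the universal property.
\end{proof}

\subsection{Countably generated complete Boolean algebras}

We write $\RO(X)$ for the algebra of regular open sets of $X$. For an infinite cardinal $\kappa$, the space $\kappa^\omega$ is the countable power of the discrete space $\kappa$.

\begin{theorem}[\cite{Solovay}, \cite{Kripke}]\label{t:kripke}
The algebra $\RO(\kappa^\omega)$ is completely generated by countably many clopen sets. Every nontrivial complete Boolean algebra embeds completely in $\RO(\kappa^\omega)$ for some $\kappa$.
\end{theorem}

Call a frame $L$ \emph{wild} if every $\RO(\kappa^\omega)$ embeds completely in a complete Boolean algebra generated by $L$. By Theorems \ref{t:funayama} and \ref{t:kripke}, every nontrivial bidistributive lattice then embeds completely in one generated by $L$. By Lemma \ref{l:bounded}, a wild frame has no free bidistributive extension.

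\section{Chain-scattered frames}\label{S3}

A frame is \emph{chain-scattered} if every nontrivial quotient has elements $u<v$ such that the interval $[u,v]$ is a chain. Complete chains are chain-scattered. So are the topologies of Noetherian spaces, whose nontrivial quotients have coatoms, and those of scattered spaces, whose nontrivial quotients have atoms.

\subsection{The free extension}

We first reduce to the case of a chain.

\begin{lemma}\label{l:partition}
Let $L$ be chain-scattered, and let $h:L\to B$ be a frame map to a complete Boolean algebra. There is a partition of unity $P\se B$, with $|P|\leq|L\times L|$, such that $\{h(a)\we c:a\in L\}$ is a chain for every $c\in P$.
\end{lemma}
\begin{proof}
We choose the elements $c_\alpha$ of $P$ by transfinite recursion. Suppose that $r=\neg\bve_{\beta<\alpha}c_\beta$ is not $0$. The frame $\{h(a)\we r:a\in L\}$ is a nontrivial quotient of $L$. So there are $u\leq v$ in $L$ such that its interval $[h(u)\we r,h(v)\we r]$ is a nontrivial chain. Put $c_\alpha=r\we h(v)\we\neg h(u)$, which is not $0$. Replacing $a$ by $(a\we v)\ve u$ does not change $h(a)\we c_\alpha$, and so these elements form a chain. At all later stages the remainder is disjoint from $h(v)\we\neg h(u)$. Hence no pair $(u,v)$ is used twice.
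\end{proof}

\begin{lemma}\label{l:chain}
Let $K$ be a totally ordered subframe of a complete Boolean algebra $B$. The formula $\theta(I)=\bwe(K\sm I)$, computed in $B$, defines a complete homomorphism from the lattice of downsets of $K\sm\{1\}$ to $B$. It sends $\{p\in K:p<k\}$ to $k$.
\end{lemma}
\begin{proof}
The last claim and the preservation of intersections are immediate. Note that $\bve I\leq\theta(I)$ for every downset $I$. Let $I=\bigcup_jI_j$, and let $s=\bve I$, an element of $K$. If $s\in I$, then $I=I_j$ for some $j$. If $s\notin I$, then $\theta(I)\leq s=\bve_j\bve I_j\leq\bve_j\theta(I_j)$. As $\theta$ is monotone, the union is preserved in both cases.
\end{proof}

\begin{proposition}\label{p:free}
If $L$ is chain-scattered, then $\varphi:L\to\U(\pt(L))$ is its free bidistributive extension.
\end{proposition}
\begin{proof}
Let $h:L\to A$ be a frame map to a bidistributive lattice, and put $B=\Fu(A)$. It suffices to find a complete homomorphism $\overline{h}:\U(\pt(L))\to B$ with $\overline{h}\varphi=h$. Indeed, each saturated set is an intersection of sets $\varphi(a)$, so $\overline{h}$ is then unique and has values in $A$.

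For $P$ as in Lemma \ref{l:partition} we have $B\cong\prod_{c\in P}\da c$. Working in each factor, we may assume that $K=h[L]$ is a chain. The primes of $K$ are its elements other than $1$, and the right adjoint of $h:L\to K$ restricts to a continuous map $f:\pt(K)\to\pt(L)$ with $f^{-1}(\varphi(a))=\{p\in K:p<h(a)\}$. Therefore $f^{-1}$ is a complete homomorphism from $\U(\pt(L))$ to the downsets of $K\sm\{1\}$. With $\theta$ as in Lemma \ref{l:chain}, take $\overline{h}=\theta f^{-1}$.
\end{proof}

\begin{corollary}\label{c:proper}
A chain-scattered frame is totally spatial, and every proper Raney extension over it is completely distributive.
\end{corollary}
\begin{proof}
Each Boolean sublocale is a complete homomorphic image of $\U(\pt(L))$, hence is atomic. If $L\se C\se B$ are as in Theorem \ref{t:known}(5), then $C$ is the image of the complete homomorphism $\U(\pt(L))\to B$.
\end{proof}

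\subsection{Boolean change of base}

For atomless $B$ the frame $L\oplus B$ has no points, so Proposition \ref{p:free} does not describe its extensions. We count them instead.

\begin{lemma}\label{l:count}
Let $E$ be a complete Boolean algebra, $K\se E$ a chain, and $B\se E$ a complete subalgebra. The complete sublattice $A$ generated by $K\cup B$ has at most $|B^K\times B|$ elements.
\end{lemma}
\begin{proof}
Fix $k\in K$, and consider the elements $x$ such that $t\we k\leq x\leq t\ve k$ for some $t\in B$. By the infinite distributive laws they form a complete sublattice. It contains $B$, with $t=x$, and it contains $K$, with $t\in\{0,1\}$. So it contains $A$.

Now let $x\in A$, and choose such an element $t_k$ for each $k\in K$. Then
\[
y:=\bve_k(t_k\we k)\ \leq\ x\ \leq\ \bwe_k(t_k\ve k)=:z.
\]
For $d=z\we\neg y$ we have $k\we d=\neg t_k\we d$ for all $k$. The elements $x'$ such that $x'\we d=b\we d$ for some $b\in B$ therefore form a complete sublattice containing $K\cup B$. Hence $x=y\ve(b\we d)$ for some $b\in B$, and $x$ is determined by $(t_k)_k$ and $b$.
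\end{proof}

\begin{proposition}\label{p:stable}
If $L$ is chain-scattered and $B$ is a complete Boolean algebra, then $L\oplus B$ has a free bidistributive extension.
\end{proposition}
\begin{proof}
Let $A$ be bidistributive and generated by the images of frame maps $h:L\to A$ and $g:B\to A$. Apply Lemma \ref{l:partition} to $h:L\to\Fu(A)$. The lattice $A$ embeds in the product of the lattices $A_c=\{x\we c:x\in A\}$, for $c\in P$. Each $A_c$ is the complete sublattice of $\da c$ generated by a chain which is an image of $L$ and a complete subalgebra which is an image of $B$. By Lemma \ref{l:count}, $|A|$ is bounded in terms of $|L|$ and $|B|$. Now use Lemma \ref{l:bounded}.
\end{proof}

\section{Branching frames and the dichotomy}\label{S4}

We call a frame \emph{branching} if it is nontrivial and none of its nontrivial intervals is a chain. A frame fails to be chain-scattered precisely when it has a branching quotient.

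\subsection{Cells and trees}

A \emph{cell} of a frame $M$ is a nonzero element $e=v\we\neg u$ of $\Fu(M)$, with $u,v\in M$. A nonzero meet of two cells is a cell. The frame $M_e=\{a\we e:a\in M\}$ is a quotient of $M$, isomorphic to the interval $[u,u\ve v]$. Cells lie in the Boolean envelope of $M$, so the cells of a topology may be identified with the nonempty locally closed sets.

Cells $e_0$ and $e_1$ are \emph{apart} if $e_0\leq a_0\we\neg a_1$ and $e_1\leq a_1\we\neg a_0$ for some $a_0,a_1\in M$. This passes to smaller cells. If $M$ is branching, no $M_e$ is a chain, and so every cell contains two cells which are apart.

By a \emph{tree} we mean a poset $(T,\sqsubseteq)$ with a least element $\emptyset$, in which the strict predecessors of each $s$ form a finite chain. Their number is the \emph{length} $|s|$. A \emph{partition tree} in a complete Boolean algebra is a family $(\beta_s)_{s\in T}$ such that $\beta_\emptyset=1$ and, for each $s$, the elements indexed by the immediate successors of $s$ are pairwise disjoint with join $\beta_s$. We allow $\beta_s=0$. The basic clopen sets $[s]$ of the Cantor space $2^\omega$ form a partition tree indexed by $2^{<\omega}$. Every countably generated complete Boolean algebra is generated by a partition tree indexed by $2^{<\omega}$: split by the $n$-th generator at level $n$.

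\begin{lemma}\label{l:tree}
Let $(\beta_s)_{s\in T}$ be a partition tree in $B$. Let $F_s$ be filters of a frame $L$ such that $F_s\se F_t$ when $s\sqsubseteq t$, and put $h(a)=\bve\{\beta_s:a\in F_s\}$.
\begin{enumerate}
\item The map $h$ preserves finite meets.
\item If $a\notin F_t$ for all $t\sqsupseteq s$, then $h(a)\we\beta_s=0$.
\item If $\bve_ia_i\in F_s$ always implies $\beta_s\leq\bve_ih(a_i)$, then $h$ is a frame map.
\end{enumerate}
\end{lemma}
\begin{proof}
The meet $\beta_s\we\beta_t$ is $0$ if $s$ and $t$ are incomparable, and is $\beta_t$ if $s\sqsubseteq t$. The first two items follow by distributivity. The hypothesis of the third says that $h(\bve_ia_i)\leq\bve_ih(a_i)$.
\end{proof}

\begin{lemma}\label{l:separate}
Let $A$ be a complete sublattice of a complete Boolean algebra $B$.
\begin{enumerate}
\item If $G\se A$ is closed under complements, $A$ contains the complete subalgebra generated by $G$.
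\item Let $(\beta_s)_s$ be a partition tree. Suppose that for all distinct $s,t$ of equal length there is $x_{st}\in A$ with $\beta_s\leq x_{st}\leq\neg\beta_t$. Then $A$ contains the complete subalgebra generated by the $\beta_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{x\in A:\neg x\in A\}$ is a complete subalgebra, which gives (1). For (2), observe that $\beta_s=\bwe_tx_{st}$ and $\neg\beta_s=\bve_t\beta_t$, where $t$ ranges over the other nodes of length $|s|$.
\end{proof}

\subsection{Failure of complete distributivity}

For cells $b,c$ of $M$, write $b\trianglelefteq c$ if every $a\in M$ with $a\we b\neq0$ satisfies $c\leq a$. In a space, this says that each point of $b$ lies below each point of $c$. A cell $e$ is \emph{loose} if there are no cells $b,c\leq e$ with $b\trianglelefteq c$. The next argument is the one underlying Raney's description of complete distributivity in \cite{Raney}.

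\begin{lemma}\label{l:loose}
If $e$ is a loose cell of $M$, the complete sublattice $A$ of $\da e$ generated by $M_e$ is not completely distributive.
\end{lemma}
\begin{proof}
Suppose that it is. Then the intersection of all downsets of $A$ with join $e$ again has join $e$, so it contains some $y\neq0$. The downset $\{x\in A:y\nleq x\}$ omits $y$, hence its join $m$ is not $e$. Choose cells $b\leq e\we\neg m$ and $c\leq y$. If $a\in M$ and $a\we b\neq0$, then $a\we e\nleq m$, and so $c\leq y\leq a$. Thus $b\trianglelefteq c$, a contradiction.
\end{proof}

\begin{lemma}\label{l:alternative}
A branching frame $M$ has a loose cell, or has $\Om(2^\omega)$ as a quotient.
\end{lemma}
\begin{proof}
Assume that no cell is loose. We define cells $e_s$ for $s\in2^{<\omega}$, starting from $e_\emptyset=1$. Given $e_s$, choose cells $b_s,c_s\leq e_s$ with $b_s\trianglelefteq c_s$, and then cells $e_{s0},e_{s1}\leq c_s$ which are apart. Apply Lemma \ref{l:tree} to the sets $[s]$ in the powerset of $2^\omega$ and the filters $F_s=\{a\in M:e_s\leq a\}$.

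If $e_s\leq\bve_ia_i$, then some $a_i$ meets $b_s$. Hence $c_s\leq a_i$, so $a_i\in F_{s0}\cap F_{s1}$ and $[s]\se h(a_i)$. Therefore $h$ is a frame map $M\to\Om(2^\omega)$. For each $s$, the cell $e_s$ is apart from the finitely many other cells $e_t$ with $|t|=|s|$. So some $a\in M$ is above $e_s$ and disjoint from all of them. By Lemma \ref{l:tree}(2), $h(a)=[s]$. Thus $h$ is onto.
\end{proof}

\begin{proposition}\label{p:notcd}
A frame which is not chain-scattered generates a bidistributive lattice which is not completely distributive.
\end{proposition}
\begin{proof}
Let $M$ be a branching quotient. If $M$ has a loose cell, use Lemma \ref{l:loose}. If not, by Lemma \ref{l:alternative} the atomless algebra $\RO(2^\omega)$ is a quotient of $M$.
\end{proof}

\subsection{Wildness}

The construction in Lemma \ref{l:alternative} handles all covers at once by means of $\trianglelefteq$. When this relation is not available, we can choose the cells generically, at the cost of a Boolean factor.

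\begin{proposition}\label{p:stablewild}
If $L$ is not chain-scattered, there is a complete Boolean algebra $B$ such that $L\oplus B$ is wild.
\end{proposition}
\begin{proof}
A frame with a wild quotient is wild, so we may assume that $L$ is branching. A \emph{scheme of height $n$} is a family $\pi=(e^\pi_s)$ of cells, indexed by the binary sequences of length at most $n$, such that $e^\pi_\emptyset=1$ and, for $|s|<n$, the cells $e^\pi_{s0}$ and $e^\pi_{s1}$ are apart and below $e^\pi_s$. Under extension the schemes form a tree with no maximal elements. Its infinite branches form a space with a base of nonempty clopen sets $[\pi]$. Let $B$ be the regular open algebra of this space.

Fix $\kappa$, and let $(\gamma_s)_{s\in2^{<\omega}}$ be a partition tree generating $\RO(\kappa^\omega)$. Let $E$ be the MacNeille completion of the free product of $B$ and $\RO(\kappa^\omega)$. It contains both as complete subalgebras, and is completely generated by them. The pairs $(\pi,s)$ in which $|s|$ is the height of $\pi$ form a tree. Apply Lemma \ref{l:tree} to
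\[
\beta_{(\pi,s)}=[\pi]\we\gamma_s,\qquad F_{(\pi,s)}=\{a\in L:e^\pi_s\leq a\},
\]
obtaining $h:L\to E$.

We check that $h$ is a frame map. Let $e^\pi_s\leq\bve_ia_i$. Call an extension $\rho$ of $\pi$ \emph{good} if each cell $e^\rho_t$ in its top level with $t\sqsupseteq s$ is below some $a_i$. For good $\rho$ we have $[\rho]\we\gamma_s\leq\bve_ih(a_i)$. Every extension of $\pi$ has a good extension: add one level, and replace each new cell indexed by some $t\sqsupseteq s$ with a nonzero meet of it and one of the $a_i$. So $[\pi]$ is the join of the good $[\rho]$, and $\beta_{(\pi,s)}\leq\bve_ih(a_i)$.

Let $A$ be the complete sublattice of $E$ generated by $h[L]\cup B$. Let $s\neq t$ have length $n$. For each scheme $\pi$ of height $n$, choose $a^\pi\in L$ above $e^\pi_s$ and disjoint from $e^\pi_t$. Then $[\pi]\we\gamma_s\leq h(a^\pi)$, and $[\pi]\we\gamma_t\we h(a^\pi)=0$ by Lemma \ref{l:tree}(2). So the element $\bve_\pi([\pi]\we h(a^\pi))$ of $A$ lies between $\gamma_s$ and $\neg\gamma_t$. By Lemma \ref{l:separate}, $A$ contains $\RO(\kappa^\omega)$, and then all of $E$. Hence $L\oplus B$ generates $E$.
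\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For a frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is chain-scattered.
\item The map $\varphi:L\to\U(\pt(L))$ is the free bidistributive extension of $L$.
\item Every bidistributive lattice which contains $L$ as a subframe, and is completely generated by it, is completely distributive.
\item For every complete Boolean algebra $B$, the frame $L\oplus B$ has a free bidistributive extension.
\end{enumerate}
If they fail, $L\oplus B$ is wild for some complete Boolean algebra $B$.
\end{theorem}
\begin{proof}
By Proposition \ref{p:free}, (1) implies (2). If (2) holds, each lattice as in (3) is a complete homomorphic image of $\U(\pt(L))$, so (3) holds. Suppose that (1) fails. By Proposition \ref{p:notcd}, there is a generating map $h:L\to A$ with $A$ not completely distributive. The complete sublattice of $A\times\Fu(L)$ generated by the pairs $(h(a),a)$ is generated by a copy of $L$, and it maps completely onto $A$. So (3) fails. The equivalence of (1) and (4), and the last claim, are Propositions \ref{p:stable} and \ref{p:stablewild}.
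\end{proof}

\section{The dichotomy without change of base}\label{S5}

\subsection{Locally compact frames}

Recall that a frame is \emph{locally compact} if each element is the join of the elements way below it.

\begin{lemma}\label{l:scheme}
Let $L$ be locally compact and not chain-scattered. There are $w_s,u_s\in L$, for $s\in2^{<\omega}$, such that:
\begin{enumerate}
\item $w_{si}\ll w_s$ and $u_s\leq u_{si}$ for $i=0,1$;
\item $w_s\leq u_t$ if and only if $s$ and $t$ are incomparable.
\end{enumerate}
If $L$ is coherent, the $w_s$ may be chosen compact.
\end{lemma}
\begin{proof}
Let $q:L\to M$ be a branching quotient. We start from $w_\emptyset=1$ and $u_\emptyset=0$, and maintain $q(w_s)\nleq q(u_s)$. The cell $q(w_s)\we\neg q(u_s)$ contains two cells which are apart. So there are $a_0,a_1\leq w_s$ with $q(a_i)\nleq q(u_s\ve a_{1-i})$ for $i=0,1$. Put $u_{si}=u_s\ve a_{1-i}$, and choose $w_{si}\ll a_i$ with $q(w_{si})\nleq q(u_{si})$, compact if $L$ is coherent.

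Item (1) is clear. Since $w_{si}\leq u_{s(1-i)}$, we have $w_s\leq u_t$ whenever $s$ and $t$ are incomparable. If they are comparable and $r$ is the longer one, $w_s\leq u_t$ would give $w_r\leq u_r$.
\end{proof}

The next lemma is a Boolean-valued form of the fact that a closed set meeting a compact saturated set contains a minimal such closed set, which is irreducible.

\begin{lemma}\label{l:lift}
Let $L$ and $w_s$ be as in Lemma \ref{l:scheme}, and let $(\beta_s)_{s\in2^{<\omega}}$ be a partition tree in a complete Boolean algebra $B$. There is a frame map $h:L\to B$ with $h(w_s)=\beta_s$ for all $s$.
\end{lemma}
\begin{proof}
Define
\[
k(x)=\bve\{\beta_s:w_s\leq x\},\qquad n(x)=\bve\{\beta_t:x\leq u_t\}.
\]
By Lemma \ref{l:tree}(1), $k$ preserves finite meets. The same argument gives $n(0)=1$ and $n(x\ve y)=n(x)\we n(y)$, so $\neg n$ preserves finite joins. Item (1) of Lemma \ref{l:scheme} gives $k(x)=\bve\{k(y):y\ll x\}$, and item (2) gives $k\leq\neg n$.

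Let $\mathcal{M}$ be the set of maps $m:L\to B$ which preserve finite joins and satisfy $k\leq m\leq\neg n$. It is nonempty. As $B$ is a coframe, it is closed under pointwise meets of nonempty chains. Let $h$ be a minimal element of $\mathcal{M}$. We have $\beta_s\leq k(w_s)$, and $n(w_s)\geq\beta_t$ for each $t\neq s$ of the same length. Therefore $h(w_s)=\beta_s$. Also $h(1)\geq k(1)=1$.

To see that $h$ preserves all joins, put $h^\circ(x)=\bve\{h(y):y\ll x\}$. By local compactness, any element way below $x\ve x'$ is below $y\ve y'$ for some $y\ll x$ and $y'\ll x'$. So $h^\circ$ preserves finite joins. Since $k\leq h^\circ\leq h$, minimality gives $h=h^\circ$. An element way below $\bve_ix_i$ is below a finite subjoin, and hence $h(\bve_ix_i)=\bve_ih(x_i)$.

To see that $h$ preserves binary meets, fix $a\in L$ and put
\[
h_0(x)=h(x\we a),\qquad h_1(x)=\bwe\{h(y):x\leq a\ve y\}.
\]
Both maps preserve finite joins and are below $h$. If $x\leq a\ve y$ then $h(x)\leq h_0(x)\ve h(y)$, and so $h=h_0\ve h_1$. For $i=0,1$ let $\delta_i=\bve_x(k(x)\we\neg h_i(x))$. For all $x,y\in L$,
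\[
k(x)\we\neg h_0(x)\we k(y)\we\neg h_1(y)\leq k(x\we y)\we\neg h(x\we y)=0,
\]
so $\delta_0\we\delta_1=0$. By definition, $k(x)\we\neg\delta_i\leq h_i(x)$. It follows that
\[
m(x)=(\neg\delta_0\we h_0(x))\ve(\delta_0\we h_1(x))
\]
satisfies $k\leq m\leq h$. It preserves finite joins, so $m=h$. As $h_1(a)=0$, we get $h(a)\leq\neg\delta_0$. Therefore $h(a)\we h(x)\leq\neg\delta_0\we m(x)\leq h(a\we x)$.
\end{proof}

\begin{theorem}\label{t:lc}
For a locally compact frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is chain-scattered.
\item $L$ is totally spatial.
\item The free Raney extension over $L$ is its canonical extension, that is, $\fse(L)=\mathcal{I}(\fso(L))$.
\item The coframe $\So(L)$ is a frame.
\item The canonical extension of $L$ is its free bidistributive extension.
\item $L$ has a free bidistributive extension.
\end{enumerate}
If they fail, $L$ generates every countably generated complete Boolean algebra, and so it is wild.
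\end{theorem}
\begin{proof}
If (1) fails, Lemmas \ref{l:lift} and \ref{l:separate} give the last claim. So (6) implies (1). By Proposition \ref{p:free} and Theorem \ref{t:known}(4), (1) implies (5), and clearly (5) implies (6).

By Corollary \ref{c:proper}, (1) implies (2). If (2) holds, every filter $\ker(S)$ is an intersection of completely prime filters, and (3) follows from Theorem \ref{t:known}. If (3) holds, $\So(L)\cong\U(\pt(L))$, which gives (4).

It remains to show that (4) fails when (1) does. By Lemma \ref{l:lift}, there is a frame map $h:L\to\RO(2^\omega)$ with $h(w_s)=[s]$. The filter $F=h^{-1}(1)$ is strongly exact. For $r\in2^\omega$, the filter $G_r$ generated by the elements $w_{r|n}$ is Scott-open, so it is strongly exact too. If $a\in G_r$ then $r\in h(a)$. Hence $\bigcap_rG_r\se F$.

Let $z$ be the join of the elements $w_s\we w_t$ with $s,t$ incomparable. Then $h(z)=0$, so $z\notin F$. We claim that $z$ belongs to the join $F\ve G_r$ in $\fse(L)$, for every $r$. Write this join as $\nu^{-1}(1)$ for a frame surjection $\nu$. Let $y$ be the join of the $w_t$ such that $t$ is not an initial segment of $r$. Then $h(y)=1$, so $\nu(y)=1$. For each such $t$, of length $n$, we have $\nu(w_t)=\nu(w_t\we w_{r|n})\leq\nu(z)$. Thus $\nu(z)=1$, as claimed. We conclude that
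\[
F\ve\bigcap_rG_r=F\neq\bigcap_r(F\ve G_r).
\]
So $\fse(L)$ is not a coframe, and $\So(L)$ is not a frame.
\end{proof}

\subsection{Distributive lattices}

For a bounded distributive lattice $D$, bounded lattice homomorphisms from $D$ to a frame correspond to frame maps from the coherent frame $\mathsf{Idl}(D)$. We therefore define free bidistributive extensions of $D$ to be those of $\mathsf{Idl}(D)$. The canonical extension of $D$ is $D^\delta=\U(\pt(\mathsf{Idl}(D)))$.

\begin{theorem}\label{t:dl}
For a bounded distributive lattice $D$, the following are equivalent.
\begin{enumerate}
\item $D$ has a free bidistributive extension.
\item $D^\delta$ is the free bidistributive extension of $D$.
\item $\mathsf{Idl}(D)$ is totally spatial.
\item No quotient of $D$ has the countably infinite atomless Boolean algebra as a bounded sublattice.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three items are equivalent by Theorem \ref{t:lc}. Suppose that they fail. In Lemma \ref{l:scheme} we may take $w_s\in D$. Lemma \ref{l:lift} then gives a homomorphism $D\to\RO(2^\omega)$ whose image contains all clopen sets, so (4) fails.

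Conversely, let a quotient $D'$ contain the algebra in (4). This algebra is free on countably many generators, so it has a homomorphism to $\RO(\kappa^\omega)$ whose image is completely generating. Complete Boolean algebras are injective among distributive lattices (\cite{Balbes}), so this homomorphism extends to $D'$. By Lemma \ref{l:separate}(1), $\mathsf{Idl}(D)$ generates $\RO(\kappa^\omega)$ for every $\kappa$, and (1) fails.
\end{proof}

If $D$ is Boolean, so are the bidistributive lattices it generates, and (4) says that $D$ is superatomic. This case is Day's theorem.

A space is \emph{weakly scattered} if each nonempty closed subspace has a nonempty open subset contained in the closure of one of its own points. For sober spaces this is equivalent to total spatiality (\cite{Isbell}, see also \cite{ABMZ}). Item (4) holds for $D$ if and only if it holds for $D^{op}$, which gives the following.

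\begin{corollary}
A spectral space is weakly scattered if and only if its Hochster dual is.
\end{corollary}

\subsection{First countable spaces}

Without compactness we use countably branching trees. Given points $p_s$ of a space $X$, for $s\in\omega^{<\omega}$, put $C_s=\{p_t:t\sqsupseteq s\}$. We call the family a \emph{fan} if:
\begin{itemize}
\item every neighborhood of $p_s$ contains $C_{sn}$ for all but finitely many $n$;
\item for distinct $s,t$ of equal length, some open set contains $C_s$ and misses $C_t$.
\end{itemize}
The two cases in the next proof are patterned on the rationals and on the space $S_0$, two of the four spaces in de Brecht's Hurewicz theorem (\cite{deBrecht}).

\begin{lemma}\label{l:fan}
If $X$ is sober and first countable, and $\Om(X)$ is not chain-scattered, then $X$ has a fan.
\end{lemma}
\begin{proof}
For each point $p$, fix a decreasing base of open neighborhoods $N_n(p)$.

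Suppose first that $\Om(X)$ is not totally spatial. Then there is a nonempty closed $Y\se X$ with $\RO(Y)$ atomless, so each nonempty open subset of $Y$ contains two disjoint nonempty open sets. We work in $Y$ and define nonempty open sets $W_s$, with $W_\emptyset=Y$. Given $W_s$, pick $p_s\in W_s$ and put $O_0=W_s$. Suppose that $O_n$ is open and $p_s\in\overline{O_n}$. Choose disjoint nonempty open sets $V,V'\se O_n\cap N_n(p_s)$. The set $\overline{V}\cap\overline{V'}$ is nowhere dense, so, exchanging $V$ and $V'$ if necessary, $p_s$ is in the closure of $O_n\sm\overline{V}$. Put $W_{sn}=V$ and $O_{n+1}=O_n\sm\overline{V}$. The sets $W_{sn}$ are pairwise disjoint, and $C_{sn}\se W_{sn}\se W_s\cap N_n(p_s)$. So we have a fan.

Now suppose that $\Om(X)$ is totally spatial. A branching quotient is then the topology of a subspace of $X$, and it does not have $\Om(2^\omega)$ as a quotient. By Lemma \ref{l:alternative} it has a loose cell, which we regard as a nonempty subspace $Y\se X$. We work in $Y$. If $y\in Y$ and $E\se Y$ is nonempty and locally closed, then $\da y\trianglelefteq E$ fails. So there is an open $V\ni y$ with $E\sm V\neq\emptyset$. This shows:
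\begin{itemize}
\item[$(*)$] $E$ has a nonempty locally closed subset containing no point $\geq y$.
\end{itemize}
Enumerate $\omega^{<\omega}$ in type $\omega$, listing each sequence after its proper initial segments. We choose points $p_s$ and open sets $U_s\ni p_s$ so that $p_{sn}<p_s$, and so that incomparable sequences get incomparable points. Start with $U_\emptyset=Y$ and any $p_\emptyset$.

At the stage of $sn$, put $U_{sn}=U_s\cap N_n(p_s)$, and let $R$ be the finite set of earlier sequences incomparable with $sn$. Each $t\in R$ is incomparable with $s$ or properly extends it, so $p_s\nleq p_t$. Thus the locally closed set
\[
E=(U_{sn}\cap\da p_s)\sm\bigcup_{t\in R}\da p_t
\]
contains $p_s$. Applying $(*)$ finitely many times, we find $p_{sn}\in E$ which is neither $\geq p_s$ nor $\geq p_t$ for any $t\in R$. This completes the recursion. We have $C_{sn}\se U_{sn}\se N_n(p_s)$. For incomparable $s$ and $t$, the complement of $\da p_t$ contains $C_s$ and misses $C_t$. So again we have a fan.
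\end{proof}

\begin{lemma}\label{l:fanwild}
If a space $X$ has a fan, then $\Om(X)$ is wild.
\end{lemma}
\begin{proof}
Fix $\kappa$, and clopen sets $G_n$ generating $\RO(\kappa^\omega)$. Define a continuous map $r:\omega^\omega\times\kappa^\omega\to\omega^\omega$ by
\[
r(c,f)(n)=\begin{cases}2c(n)+1&\text{if }f\in G_n,\\ 2c(n)&\text{otherwise.}\end{cases}
\]
The clopen sets $\beta_s=\{(c,f):r(c,f)\text{ extends }s\}$ form a partition tree in $\RO(\omega^\omega\times\kappa^\omega)$. Let $B$ be the complete subalgebra they generate. It contains each $\omega^\omega\times G_n$, and hence a complete copy of $\RO(\kappa^\omega)$.

Apply Lemma \ref{l:tree} with $F_s=\{U\in\Om(X):C_s\se U\}$, obtaining $h:\Om(X)\to B$. Let $C_s\se\bigcup_iU_i$. For each $t\sqsupseteq s$ there is $g(t)\in\omega$ such that one of the $U_i$ contains $C_{tn}$ for all $n\geq g(t)$. So $\bve_ih(U_i)$ contains
\[
W=\bigcup\{\beta_{tn}:t\sqsupseteq s,\ n\geq g(t)\}.
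\]
Let $(c,f)\in\beta_s$ and $m\geq|s|$, and let $t$ be the restriction of $r(c,f)$ to $m$. Changing the single value $c(m)$ to $g(t)$ produces a point of $W$. As $m$ is arbitrary, $W$ is dense in $\beta_s$. Thus $\beta_s\leq\bve_ih(U_i)$, and $h$ is a frame map.

If $U$ contains $C_s$ and misses $C_t$, then $\beta_s\leq h(U)\leq\neg\beta_t$. By Lemma \ref{l:separate}, $\Om(X)$ generates $B$.
\end{proof}

Together with Proposition \ref{p:free}, the two lemmas give the following.

\begin{theorem}\label{t:fc}
For a first countable sober space $X$, the following are equivalent.
\begin{enumerate}
\item $\Om(X)$ is chain-scattered.
\item $\U(X)$ is the free bidistributive extension of $\Om(X)$.
\item $\Om(X)$ has a free bidistributive extension.
\end{enumerate}
If they fail, $\Om(X)$ is wild.
\end{theorem}

Some hypothesis is needed in Theorems \ref{t:lc} and \ref{t:fc}, since an atomless complete Boolean algebra is its own free bidistributive extension. The following standard space shows that spatiality is not enough.

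\begin{example}\label{e:seq}
Let $\mathfrak{u}$ be a nonprincipal ultrafilter on $\omega$. Let $X=\omega^{<\omega}$, and declare $U$ open if $\{n:sn\in U\}\in\mathfrak{u}$ for every $s\in U$. This is a countable Hausdorff space without isolated points. So $\RO(X)$ is atomless, and $\Om(X)$ is not chain-scattered. We show that it has a free bidistributive extension.

Let $h:\Om(X)\to B$ be a frame map to a complete Boolean algebra. Put $d_s=\neg h(X\sm\{s\})$ and $d=\neg\bve_sd_s$. Then $h(U)\we d_s$ is $d_s$ if $s\in U$, and $0$ otherwise. The frame map $g=h(-)\we d$ sends each $X\sm\{s\}$ to the top element $d$. Let $U$ be dense and open, and let $V$ be the largest open set with $g(V)=g(U)$. If $s\notin V$, then $V\cup\{s\}$ is not open, as otherwise it would have the same image as $V$. Hence $\{n:sn\notin V\}\in\mathfrak{u}$. So $X\sm V$ is open, and by density it is empty.

Thus $g$ sends dense open sets to $d$, and factors through $\RO(X)$. Its image is therefore a complete subalgebra of $\da d$ of size at most $2^{\aleph_0}$. The complete sublattice generated by $h[\Om(X)]$ embeds in the product of this image and the lattices $\{0,d_s\}$. The claim follows from Theorem \ref{t:funayama} and Lemma \ref{l:bounded}.
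\end{example}

\section{Special topics}\label{S6}

\subsection{A Raney extension which is not proper}

Theorem \ref{t:lc} shows that the free Raney extension often fails the frame law. It does satisfy the restriction of this law to joins of elements of $L$, and \cite{BRSW} adds that restriction to the definition. We show that the two definitions differ.

\begin{theorem}
There is a Raney extension, over the topology of a countable $T_1$ space, which is not proper. In particular, it does not arise from any McKinsey--Tarski algebra.
\end{theorem}
\begin{proof}
Let $Y=\omega\times\omega$, with \emph{columns} $\{n\}\times\omega$, and let $Y_n$ be the union of the first $n$ columns, for $n\geq0$. Call a subset \emph{short} if it is a cofinite subset of some $Y_n$, and \emph{long} if it is cofinite in every column. The short and the long sets form a $T_1$ topology $L$.

Add a point $*$, and let $C$ consist of the subsets of $Y\cup\{*\}$ which contain $*$ or meet only finitely many columns. These are the closed sets of a topology, so $C$ is a coframe. Its meets are intersections and its joins are closures of unions. For $U\in L$, let $e(U)$ be the closure of $U$ in this topology. It is $U$ if $U$ is short, and $U\cup\{*\}$ if $U$ is long. The map $e$ is injective and preserves joins. It preserves finite meets, because $U\cap V$ is long exactly when both $U$ and $V$ are. Each member of $C$ is an intersection of sets $e(Y\sm\{y\})$ and $e(Y_n)$.

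For each point $z$, the filter $\{U\in L:z\in e(U)\}$ is an intersection of completely prime filters. This is clear for $z\in Y$. For $z=*$, it is the intersection over $n$ of the completely prime filters of open sets meeting the $n$-th column. So all these filters are closed under strongly exact meets, which means that $e$ preserves such meets. Thus $(e[L],C)$ is a Raney extension.

Finally, $\bve_ne(Y_n)$ is the top element, whereas $\{*\}\we e(Y_n)=\emptyset$ for all $n$. So the extension is not proper. The last claim follows from Theorem \ref{t:known}(5).
\end{proof}

\subsection{Exact sublocales}

We recall some notions from \cite{Suarez}. The \emph{exact} filters of $L$ are the intersections of filters $\ker(E)$, with $E$ locally closed. A sublocale $S$ is \emph{exact} if and only if preimages of exact filters under $\nu_S$ are exact. A prime $p$ is \emph{covered} if it is not the meet of the elements strictly above it; equivalently, if $\bl(p)=\{p,1\}$ is locally closed. A \emph{D-sublocale} (\cite{AS}) is one whose covered primes are all covered in $L$. Writing $\Se(L)$ and $\Sd(L)$ for the two collections, one has $\Se(L)\se\Sd(L)\se\Ss(L)$. Suarez asks when $\Se(L)=\Ss(L)$ and when $\Se(L)=\Sd(L)$.

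Call a sublocale \emph{convex} if it is the intersection of a fitted sublocale and a closed one. Call it \emph{hollow} if it contains no nontrivial locally closed sublocale of $L$.

\begin{lemma}\label{l:exact}
A sublocale $S$ fails to be exact if and only if, for some locally closed $E$, the sublocale $S\cap E$ is nontrivial and lies in a hollow convex sublocale.
\end{lemma}
\begin{proof}
The locally closed sublocales of $S$ are the sublocales $S\cap E$, and the $\nu_S$-preimage of the kernel of $S\cap E$ in $S$ is its kernel in $L$. So $S$ is exact if and only if every $\ker(S\cap E)$ is exact.

For any sublocale $T$, the filter $\ker(T)$ is exact if and only if for each $x\notin\ker(T)$ there is a locally closed $E'\se\fit(T)$ with $x\notin\ker(E')$. Equivalently, $\fit(T)\cap\cl(x)$ is not hollow whenever $T\cap\cl(x)$ is nontrivial. If this fails for $T=S\cap E$ and some $x$, then $E\cap\cl(x)$ is as in the statement. Conversely, let $T=S\cap E$ be nontrivial and contained in a hollow $F\cap\cl(x)$, with $F$ fitted. Then $T\cap\cl(x)=T$, and $\fit(T)\cap\cl(x)$ is hollow.
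\end{proof}

\begin{theorem}
Let $L$ be a frame.
\begin{enumerate}
\item $\Se(L)=\Ss(L)$ if and only if $L$ is scattered, that is, $\Ss(L)$ is Boolean.
\item $\Se(L)=\Sd(L)$ if and only if every nontrivial sublocale of a hollow convex sublocale has, as a frame, a covered prime.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\Ss(L)$ is Boolean, every sublocale is a join of locally closed ones. Then only the trivial sublocale is hollow, and all sublocales are exact by Lemma \ref{l:exact}. Conversely, suppose that all sublocales are exact. By the same lemma, no nontrivial convex sublocale is hollow. Boolean sublocales are convex, since
\[
\bl(a)=\cl(a)\cap\bigcap_{x\in L}\op(x\ve(x\to a)).
\]
Every nontrivial sublocale contains a nontrivial Boolean one, and so is not hollow. Now let $S^*$ be the supplement of a sublocale $S$. A complemented sublocale contained in $S$ is disjoint from $S^*$. Hence $S\cap S^*$ is hollow, thus trivial, and $S$ is complemented. This proves (1).

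For (2), a nontrivial sublocale without covered primes is vacuously a D-sublocale. If it lies in a hollow convex sublocale, it is not exact, by Lemma \ref{l:exact}. Conversely, assume the condition, and let $S$ be a sublocale which is not exact. Choose $E$ as in Lemma \ref{l:exact}. Then $S\cap E$ has a covered prime $p$. The sublocale $\bl(p)$ is locally closed in $S\cap E$, hence in $S$. It is not locally closed in $L$, as it lies in a hollow sublocale. So $S$ is not a D-sublocale.
\end{proof}

We close with a question on free extensions. In Theorems \ref{t:main}, \ref{t:lc} and \ref{t:fc}, non-existence is always witnessed by arbitrarily large complete \emph{Boolean} algebras. We have not been able to decide whether this is so for every frame without a free bidistributive extension.

\end{document}
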